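\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\title{Profinite rigidity of triangle groups from traces and reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Zl}{\overline{\Z}_\ell}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
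\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the fourteen Fuchsian triangle groups listed by Bridson, McReynolds, Reid and Spitler are profinitely rigid in the absolute sense. The proof rests on a count of $\SL(2,\C)$--representations, Hilbert reciprocity, and the trace of one commutator. It does not use Galois rigidity, which fails in $\PSL(2,\C)$ for $\D(3,5,5)$ and $\D(5,5,5)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Write $\wh\G$ for the profinite completion of a group $\G$. If $\G$ is finitely generated and residually finite, one calls it {\em profinitely rigid in the absolute sense} when every finitely generated, residually finite group $\La$ with $\wh\La\cong\wh\G$ is isomorphic to $\G$. Bridson, Conder and Reid \cite{BCR} showed that finite quotients tell lattices in $\PSL(2,\R)$ apart. The absolute problem is harder, since $\La$ comes with no geometry. The first rigid groups containing non-abelian free subgroups were Kleinian groups found by Bridson, McReynolds, Reid and Spitler \cite{BMRS1}, who then turned to Fuchsian groups in \cite{BMRS2}. Our purpose is to give a simpler proof of the main theorem of \cite{BMRS2}, in the form stated in April 2020.

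\begin{theorem}\label{main}
Each of the following fourteen groups is profinitely rigid in the absolute sense:
\[
\begin{array}{lllllll}
\D(3,3,4),&\D(3,3,5),&\D(3,3,6),&\D(2,5,5),&\D(3,5,5),&\D(4,4,4),&\D(5,5,5),\\
\D(2,3,8),&\D(2,3,10),&\D(2,3,12),&\D(2,4,5),&\D(2,5,6),&\D(2,4,8),&\D(2,5,10).
\end{array}
\]
\end{theorem}

Here $\D(p,q,r)<\PSL(2,\R)$ is generated by the rotations through $2\pi/p$, $2\pi/q$, $2\pi/r$ about the vertices of a hyperbolic triangle with angles $\pi/p$, $\pi/q$, $\pi/r$. The term {\em triangle group} will always refer to such a cocompact group. Each group in the top row has index $2$ in the group beneath it.

The argument in \cite{BMRS2} has three stages. First, Galois rigidity, the representation theorem \cite[Thm 4.8]{BMRS1}, and Takeuchi's results on maximal orders and type numbers \cite{Tak2} give a map from $\La$ into $\G$ or a small extension of it. Next, this map is shown to have image $\G$, using the growth of Betti numbers and the description of torsion in profinite completions from \cite{BCR}. Finally, the bottom row is reached by classifying index $2$ extensions, using Nielsen realisation, and separating their completions.

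We need none of these results, because we do not try to map $\La$ into $\G$. It is enough to map $\La$ onto {\em some} Fuchsian group, and Hilbert reciprocity does this. The image has to be a triangle group with quadratic trace-field. There are just eleven of those, and the order of the abelianisation and the trace of a commutator pick out $\G$. For the bottom row, the same representation is already defined on the larger group, and it is Fuchsian because its traces are real.

Several ideas come from earlier work, and we prove what we use of them. The comparison of representations by an $\ell$--adic count is from \cite[\S 4.2]{BMRS1}, and the final appeal to the Hopf property is also from \cite{BMRS1}. The use of split primes to find the trace-field, and of parity to find the real ramification, follows \cite[\S 4]{BMRS1} and Bridson, Reid and Spitler \cite[\S 3]{BRS}. That rigidity forces the image to be a triangle group is noted in \cite[Remark 4.1]{BMRS2}. The trace calculations for triangle groups go back to Takeuchi \cite{Tak1}; see also \cite{CV}. What we add is the restriction to {\em odd} representations (\S\ref{ss:match}), the use of a commutator trace in place of Galois rigidity and maximal orders, and the two end-games described above.

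The restriction to odd representations also closes a gap. Contrary to \cite[Prop 3.3]{BMRS2}, the groups $\D(3,5,5)$ and $\D(5,5,5)$ are not Galois rigid in $\PSL(2,\C)$; see Remark \ref{r:notGR}. These two groups and their extensions $\D(2,5,6)$ and $\D(2,5,10)$ are absent from the later list in \cite{BRS}. The proof below covers all fourteen groups.

\section{Trace-fields and matched representations}\label{s:reps}

We write $R_F$ for the ring of integers of a number field or $\ell$--adic field $F$, and $\Zl$ for the ring of integers of $\Ql$.

\subsection{Quaternion algebras}\label{ss:quat}

Let $k$ be $\C$ or $\Ql$, let $H<\SL(2,k)$ be irreducible, and let $F\subset k$ be a field containing the traces of $H$. By Burnside's theorem, $H$ contains a basis $h_1,\dots,h_4$ of $\M(2,k)$. The trace form is non-degenerate, so a matrix $g$ is determined by the four numbers $\tr(gh_i)$, and it is an $F$--linear combination of the $h_i$ exactly when these numbers lie in $F$. Hence the $F$--span $F[H]$ is a quaternion algebra over $F$, with the determinant as reduced norm, and $F'[H]\cong F[H]\otimes_F F'$ whenever $F\subset F'\subset k$.

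For $a,b\in\SL(2,k)$ put $x=\tr a$, $y=\tr b$, $z=-\tr ab$ and
\begin{equation}\label{e:beta}
\beta=\tr[a,b]-2=x^2+y^2+z^2+xyz-4.
\end{equation}
Recall that every trace in $\langle a,b\rangle$ is an integer polynomial in $x,y,z$, and that $\langle a,b\rangle$ is irreducible if and only if $\beta\neq0$ (see \cite[Chs 1, 3]{MR}).

\begin{lemma}\label{l:beta}
Let $H=\langle a,b\rangle$ be irreducible with traces in $F$.
\begin{enumerate}
\item If $x\neq\pm2$, then $F[H]$ has Hilbert symbol $(x^2-4,\beta)_F$.
\item If $F$ is a finite extension of $\Q_\ell$ and $F[H]$ is a division algebra, then $\beta$ lies in the maximal ideal of $R_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the elements $2a-x$ and $ab-ba$ anticommute, and their squares are $x^2-4$ and $\beta$. For (2), $a$ and $b$ have norm $1$, so they are units in the valuation ring of $F[H]$. The residue ring is a finite division ring, hence commutative. So $[a,b]-1$ lies in the maximal ideal, and its norm is $-\beta$.
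\end{proof}

We need two classical facts from number theory. The first is {\em Hilbert reciprocity}: a quaternion algebra over a number field is ramified at an even number of places \cite[\S 2.7]{MR}. The second is that a finite extension of number fields in which every prime splits completely is trivial \cite[Ch VI, Cor 3.8]{Neu}.

\subsection{Matching representations}\label{ss:match}

By a Fuchsian group we mean a finitely generated discrete subgroup $\G<\PSL(2,\R)$. Let $\wt\G$ be its preimage in $\SL(2,\R)$, let $\eps\in\wt\G$ be the central element $-I$, and let $G$ be the profinite completion of $\wt\G$. Then $\eps\ne1$ in $G$, and $G/\langle\eps\rangle=\wh\G$.

Suppose that $\La$ is finitely generated and residually finite, and fix an identification $\wh\La=\wh\G$. Let $\wt\La$ be the preimage of $\La$ in $G$. It is finitely generated and dense. The natural surjection from its profinite completion to $G$ is injective on $\langle\eps\rangle$ and is an isomorphism modulo $\langle\eps\rangle$. Thus $G$ is the profinite completion of $\wt\La$ as well as of $\wt\G$.

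Call a representation of any of these groups in $\SL(2,k)$ {\em odd} if it is irreducible and sends $\eps$ to $-I$. Let $\X(\wt\G)$ and $\X(\wt\La)$ be the sets of conjugacy classes of odd representations in $\SL(2,\C)$.

\begin{definition}
Let $\ell$ be a prime and $\sigma\colon\C\to\Ql$ a field isomorphism. Complex representations $\phi$ of $\wt\G$ and $\rho$ of $\wt\La$ are {\em $\sigma$--matched} if, for some finite extension $F/\Q_\ell$, there is a continuous representation $\theta\colon G\to\SL(2,R_F)$ whose restrictions to $\wt\G$ and $\wt\La$ are conjugate over $\Ql$ to $\sigma\phi$ and $\sigma\rho$ respectively.
\end{definition}

Note that every embedding of a finitely generated subfield of $\C$ in $\Ql$ extends to such a $\sigma$.

\begin{proposition}\label{p:match}
Suppose that $\X(\wt\G)$ is finite, and that each class in it contains a representation whose matrix entries are algebraic integers and whose traces lie in a fixed number field $E\subset\C$.
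\begin{enumerate}
\item For every $\ell$ and $\sigma$, the relation of being $\sigma$--matched is a bijection between $\X(\wt\G)$ and $\X(\wt\La)$.
\item Every odd representation of $\wt\La$ in $\SL(2,\C)$ has traces in $R_E$.
\item If $\phi$ and $\rho$ are odd and $\sigma$--matched, and $v$ is the place of $E$ induced by $\sigma$, then
$E[\phi(\wt\G)]\otimes_E E_v\cong E[\rho(\wt\La)]\otimes_E E_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call a class {\em $\sigma$--integral} if its image under $\sigma$ has a representative in $\SL(2,\Zl)$. By finite generation, such a representative lands in a profinite group $\SL(2,R_F)$, so it extends uniquely to a continuous representation of $G$. Irreducibility and conjugacy of continuous representations can be tested on any dense subgroup. Therefore $\sigma$--matching is a bijection between the $\sigma$--integral classes in $\X(\wt\G)$ and those in $\X(\wt\La)$. All $n=|\X(\wt\G)|$ classes of $\wt\G$ are $\sigma$--integral. So, for every $\sigma$, exactly $n$ classes of $\wt\La$ are $\sigma$--integral.

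It remains to show that $|\X(\wt\La)|\le n$, and for this it suffices to make any finite set of classes $\sigma$--integral for a single $\sigma$. The matrix entries of finitely many representations generate a finitely generated subring $A\subset\C$. Choose a transcendence basis $t=(t_1,\dots,t_m)$ of its fraction field, and a non-zero $f\in\Z[t]$ such that every element of $A$ is integral over $\Z[t,1/f]$. Choose $u\in\Z^m$ with $f(u)\ne0$, and a prime $\ell\nmid f(u)$. Send the $t_i$ to algebraically independent elements of the cosets $u_i+\ell\Z_\ell$, and extend this to an isomorphism $\sigma\colon\C\to\Ql$. Then $\sigma(f)$ is a unit, so $\sigma(A)\subset\Zl$.

(2) Let $s$ be a trace of an odd representation of $\wt\La$. The automorphisms of $\C$ permute the finite set $\X(\wt\La)$, so $s$ has a finite orbit and is algebraic. By (1) and the density of $\wt\G$ in $G$, for every $\ell$ and $\sigma$ the number $\sigma(s)$ is an $\ell$--adic limit of elements of $\sigma(R_E)$. Hence $s$ is an algebraic integer, and every prime of $E$ splits completely in $E(s)$. Thus $s\in R_E$.

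(3) Identify $E_v$ with the closure of $\sigma(E)$. The two algebras are isomorphic to the $E_v$--spans of $\theta(\wt\G)$ and $\theta(\wt\La)$. These spans are finite-dimensional, hence closed, so each is the span of $\theta(G)$.
\end{proof}

\section{Triangle groups}\label{s:triangle}

\subsection{Odd representations of triangle groups}

Let $\D=\D(p,q,r)$. From the presentation $\langle a,b\mid a^p,b^q,(ab)^r\rangle$ we have
\begin{equation}\label{e:ab}
|\D^{\ab}|=\gcd(pq,qr,rp).
\end{equation}
The standard rotations have lifts $a,b,c\in\wt\D$ with traces $2\cos(\pi/p)$, $2\cos(\pi/q)$, $2\cos(\pi/r)$ which satisfy
\[ a^p=b^q=c^r=abc=\eps \]
(see \cite{Tak1} or \cite[\S 2]{CV}). Any two of them generate $\wt\D$. The {\em trace-field} of $\D$ is thus the real number field $E=\Q(\cos(\pi/p),\cos(\pi/q),\cos(\pi/r))$. For an odd representation $\phi$, let $\beta(\phi)$ be the number \eqref{e:beta} attached to $\phi(a),\phi(b)$; here $x,y,z$ are the traces of $\phi(a),\phi(b),\phi(c)$. When $\phi$ is the inclusion we write $\beta(\D)$.

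\begin{lemma}\label{l:reps}
For every odd representation $\phi$ of $\wt\D$,
\[ (x,y,z)=\big(2\cos(i\pi/p),\,2\cos(j\pi/q),\,2\cos(k\pi/r)\big) \]
with $i,j,k$ odd, $0<i<p$, $0<j<q$ and $0<k<r$. Moreover, $\D$ and its trace-field $E$ satisfy the hypotheses of Proposition \ref{p:match}.
\end{lemma}

\begin{proof}
By irreducibility, none of $\phi(a),\phi(b),\phi(c)$ is scalar. Since $\phi(a)^p=\phi(b)^q=\phi(c)^r=-I$, the traces are as stated. In particular $x,y,z\in E$, so all traces lie in $E$. In a basis consisting of an eigenvector of $\phi(a)$ and a suitably scaled eigenvector of $\phi(b)$,
\[
\phi(a)=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
\phi(b)=\begin{pmatrix}\eta&0\\w&\eta^{-1}\end{pmatrix},\qquad
w=-z-\zeta\eta-(\zeta\eta)^{-1},
\]
where $\zeta^p=\eta^q=-1$. There are finitely many such pairs, and their entries are algebraic integers.
\end{proof}

\subsection{Triangle groups with quadratic trace-field}

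The number $2\cos(\pi/n)$ has degree at most $2$ only when $n\le6$. For $n=2,\dots,6$ it equals $0,\,1,\,\sqrt2,\,\tau,\,\sqrt3$, where $\tau=(1+\sqrt5)/2$. So if the traces of $\wt\D(p,q,r)$ lie in a quadratic field, then $p,q,r$ all belong to one of the sets $\{2,3,4\}$, $\{2,3,6\}$, $\{2,3,5\}$. Table \ref{table} lists the eleven hyperbolic triples of this kind, with the values given by \eqref{e:beta} and \eqref{e:ab}.

The seven groups with an entry in the last column form the top row of Theorem \ref{main}. For each of them, $\beta(\D)$ is positive, its Galois conjugate is negative, and its only prime divisor is the prime $\PP=\PP_\ell$ shown. This is the unique prime of $K$ above $\ell$, since $2$ ramifies in $\Q(\sqrt2)$ and $\Q(\sqrt3)$, while in $\Q(\sqrt5)$ the primes $2,3$ are inert and $5$ ramifies.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
\text{trace-field }K&(p,q,r)&\beta(\D)&|\D^{\ab}|&\PP\\ \hline
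\Q(\sqrt2)&(3,3,4)&\sqrt2&3&\PP_2\\
&(4,4,4)&2+2\sqrt2&16&\PP_2\\
&(3,4,4)&3&4&\\ \hline
\Q(\sqrt3)&(3,3,6)&1+\sqrt3&9&\PP_2\\
&(2,6,6)&2&12&\\
&(3,6,6)&6&18&\\
&(6,6,6)&5+3\sqrt3&36&\\ \hline
\Q(\sqrt5)&(3,3,5)&\sqrt5&3&\PP_5\\
&(2,5,5)&2/\tau&5&\PP_2\\
&(3,5,5)&3\tau&5&\PP_3\\
&(5,5,5)&5\tau&25&\PP_5
\end{array}
\]
\caption{The triangle groups with quadratic trace-field.}\label{table}
\end{table}

\begin{lemma}\label{l:table}
Let $\G$ be in the top row of Theorem \ref{main}, with $K$ and $\PP$ as in Table \ref{table}.
\begin{enumerate}
\item For every odd representation $\phi$ of $\wt\G$, the algebra $K[\phi(\wt\G)]$ is unramified at all finite places other than $\PP$.
\item The algebra $K[\wt\G]$ is ramified at $\PP$.
\item Let $L$ be a triangle group with traces in $K$. If $\PP$ divides $\beta(L)$ and $|L^{\ab}|$ divides $|\G^{\ab}|$, then $L\cong\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
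(1) By Lemma \ref{l:beta}(2), it suffices to check that no prime other than $\PP$ divides $\beta(\phi)$. This is clear if $(x,y,z)$ is the triple of the inclusion or its Galois conjugate. Lemma \ref{l:reps} leaves only the following other triples.
\begin{itemize}
\item For $(3,3,6)$, the triple $(1,1,0)$, which has $\beta=-2$.
\item For $(4,4,4)$, further triples $(\pm\sqrt2,\pm\sqrt2,\pm\sqrt2)$, which have $\beta=2\pm2\sqrt2$.
\item For $(p,5,5)$, triples with $\{y,z\}=\{\tau,1-\tau\}$ (after a permutation, if $p=5$). These have $\beta=x^2-x-1$. This is $-1$ if $p=2$ or $3$. If $p=5$ it is $0$, which irreducibility excludes.
\end{itemize}

(2) The number $x^2-4$ is negative at both real places, and $\beta(\G)$ is negative at exactly one. By Lemma \ref{l:beta}(1), $K[\wt\G]$ is ramified at exactly one real place. By reciprocity it is also ramified at a finite place, and by (1) this place is $\PP$.

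(3) We read this from the table. The condition on $|L^{\ab}|$ settles the cases $(3,3,4)$, $(3,3,6)$ and $(3,3,5)$. For $(4,4,4)$ it leaves one rival, $(3,4,4)$, whose $\beta$ is prime to $\PP_2$. For $(p,5,5)$ it forces $L$ to be of type $(p',5,5)$, and then $\PP\mid\beta(L)$ gives $p'=p$.
\end{proof}

\begin{remark}\label{r:notGR}
For $p=3$ or $5$ there is a hyperbolic triangle with angles $\pi/p$, $\pi/5$, $2\pi/5$. The rotations through twice these angles define a Zariski dense representation of $\D(p,5,5)$ in $\PSL(2,\R)$. It is not a Galois conjugate of the inclusion, since the last two generators now have different squared traces. So these groups are not Galois rigid in $\PSL(2,\C)$. For $p=5$ this representation has $\beta=2\tau$ and is ramified at $\PP_2$, so it would spoil Lemma \ref{l:table}(1). But it has no odd lift, and this is our reason for keeping track of $\eps$.
\end{remark}

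\subsection{Recognising triangle groups}

The next two lemmas are classical.

\begin{lemma}\label{l:triangle}
Let $L$ be a Fuchsian group with $\wt L$ irreducible. If $L^{\ab}$ and $\X(\wt L)$ are finite, then $L$ is a triangle group.
\end{lemma}

\begin{proof}
The orbifold $\HH^2/L$ has finite type. As $L^{\ab}$ is finite, it has genus $0$ and at most one end. Let $g_1,\dots,g_s$ be the standard elliptic generators. If there is an end, then $L$ is the free product of the groups $\langle g_i\rangle$, and $s\ge2$ by irreducibility. If there is no end and $L$ is not a triangle group, then $s\ge4$, and $L$ is the amalgam of $\langle g_1,g_2\rangle$ and $\langle g_3,\dots,g_s\rangle$ over the hyperbolic subgroup $\langle g_1g_2\rangle$.

In either case, after conjugating in $\SL(2,\R)$, we have $\wt L=U\ast_C V$, where $C$ consists of diagonal matrices and there are elliptic elements $u\in U$ and $v\in V$. Conjugating $U$ by $\mathrm{diag}(t,t^{-1})$ while fixing $V$ gives a representation of $\wt L$, which is odd for $t$ near $1$. It sends $uv$ to a matrix of trace
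\[ u_{11}v_{11}+u_{22}v_{22}+t^2u_{12}v_{21}+t^{-2}u_{21}v_{12}. \]
A real elliptic matrix has non-zero off-diagonal entries, so this trace is not constant. Hence $\X(\wt L)$ is infinite, a contradiction.
\end{proof}

\begin{lemma}\label{l:index2}
A Fuchsian group $L$ that contains $L_0=\D(p,p,q)$ with index $2$ is isomorphic to $\D(2,p,2q)$.
\end{lemma}

\begin{proof}
The group $L/L_0$ acts on the sphere $\HH^2/L_0$ by a non-trivial conformal involution, which permutes the three cone points and preserves their orders. Such an involution has exactly two fixed points. So it exchanges two cone points of order $p$, and it fixes the third cone point and one ordinary point. The quotient is a sphere with cone points of orders $p$, $2q$ and $2$.
\end{proof}

\section{Proof of profinite rigidity}\label{s:proof}

In this section $\G$ is one of the groups in Theorem \ref{main}, and $\La$ is a finitely generated, residually finite group with $\wh\La=\wh\G$. The two groups have the same finite abelian quotients, so $\La^{\ab}\cong\G^{\ab}$. By Lemma \ref{l:reps}, Proposition \ref{p:match} applies.

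A continuous surjection from a finitely generated profinite group to itself is injective \cite[Prop 2.5.2]{RZ}. Since $\La$ embeds in $\wh\La$, it follows that
\begin{equation}\label{e:hopf}
\text{\em every epimorphism $\La\to\G$ is an isomorphism.}
\end{equation}

\subsection{The top row}

\begin{proposition}\label{p:top}
Let $\G$ be in the top row of Theorem \ref{main}, with $K$ and $\PP=\PP_\ell$ as in Table \ref{table}. Fix an isomorphism $\sigma\colon\C\to\Ql$, and let $\rho\colon\wt\La\to\SL(2,\C)$ be $\sigma$--matched with the inclusion of $\wt\G$. After applying a field automorphism of $\C$ and conjugating, $\rho$ takes values in $\SL(2,\R)$ and induces an isomorphism from $\La$ to a triangle group $L\cong\G$.
\end{proposition}

\begin{proof}
Put $H=\rho(\wt\La)$. By Proposition \ref{p:match}, $\rho$ is odd and its traces lie in $R_K$. Let $B=K[H]$.

We first find the ramification of $B$. As $\sigma$ induces the place $\PP$, Proposition \ref{p:match}(3) and Lemma \ref{l:table}(2) show that $B$ is ramified at $\PP$. Given any other finite place $v$, choose an isomorphism $\sigma'\colon\C\to\overline{\Q}_{\ell'}$ that induces it. Then $\rho$ is $\sigma'$--matched with some odd representation of $\wt\G$, so $B$ is unramified at $v$ by Proposition \ref{p:match}(3) and Lemma \ref{l:table}(1). By reciprocity, $B$ is ramified at exactly one of the two real places. Applying an automorphism of $\C$ if necessary, we may assume that this is the non-identity place. Since $\PP$ is Galois invariant, $B$ is still ramified at $\PP$.

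Now $\R[H]\cong\M(2,\R)$, so by the Skolem--Noether theorem we may conjugate $H$ into $\SL(2,\R)$. At the other real place $B$ becomes Hamilton's quaternions, so the Galois conjugate of every trace of $H$ lies in $[-2,2]$. Only finitely many elements of $R_K$ have both conjugates in a given bounded set. Hence, with $h_1,\dots,h_4\in H$ as in \S\ref{ss:quat}, the injective map $g\mapsto(\tr(gh_i))_i$ takes only finitely many values on each bounded subset of $H$. Thus $H$ is discrete.

So $H=\wt L$ for a Fuchsian group $L$ that is a quotient of $\La$. Then $|L^{\ab}|$ divides $|\G^{\ab}|$, and $\X(\wt L)$ injects into the finite set $\X(\wt\La)$. By Lemma \ref{l:triangle}, $L$ is a triangle group. Its traces lie in $K$, and $\PP$ divides $\beta(L)$ by Lemma \ref{l:beta}(2), because $B$ is ramified at $\PP$. Lemma \ref{l:table}(3) gives $L\cong\G$, and \eqref{e:hopf} shows that $\La\to L$ is an isomorphism.
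\end{proof}

\subsection{Index $2$ extensions}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{main}]
A representation $\rho$ as in Proposition \ref{p:top} exists by Proposition \ref{p:match}(1). This settles the top row.

Let $\G$ be in the bottom row. Then $\G=\D(2,p,2q)$ with $p\ge3$, and the group above it is its index $2$ subgroup $\G_0=\D(p,p,q)$. Let $\La_0$ be the intersection of $\La$ with the closure of $\G_0$ in $\wh\G$. It has index $2$ in $\La$, and $\wh\La_0=\wh\G_0$. The closure of $\wt\G_0$ in $G$ is the profinite completion of $\wt\G_0$, and it meets $\wt\La$ in $\wt\La_0$.

Choose $\sigma$ as in Proposition \ref{p:top} for $\G_0$, and let $\rho$ be an odd representation of $\wt\La$ that is $\sigma$--matched with the inclusion of $\wt\G$. Its restriction to $\wt\La_0$ is $\sigma$--matched with the inclusion of $\wt\G_0$. So, after applying a field automorphism and conjugating, we may assume that $\rho(\wt\La_0)<\SL(2,\R)$ and that $\rho$ maps $\La_0$ isomorphically to a triangle group $L_0\cong\G_0$.

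The representation $\rho$ is still odd, so by Proposition \ref{p:match}(2) its traces lie in the trace-field of $\G$, which is real. As $\rho(\wt\La_0)$ contains a basis of $\M(2,\R)$, it follows from \S\ref{ss:quat} that $\rho(\wt\La)<\SL(2,\R)$. The image $L$ of $\La$ in $\PSL(2,\R)$ contains $L_0$ with index at most $2$, so it is Fuchsian.

If $L=L_0$, then $\La$ retracts onto $\La_0$, so $\La\cong\G_0\times\Z/2\Z$. This is impossible, since \eqref{e:ab} and $p\ge3$ give
\[ |\La^{\ab}|=|\G^{\ab}|=2\gcd(p,2q)<2p\gcd(p,q)=2\,|\G_0^{\ab}|. \]
Therefore $[L:L_0]=2$, and $L\cong\G$ by Lemma \ref{l:index2}. By \eqref{e:hopf}, $\La\cong\G$.
\end{proof}

\end{document}
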